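\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{The growth exponent of the path-avoidance vertex-coloring game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Builder presents a forest vertex by vertex, and Painter colors each vertex on arrival with one of $r$ colors. Let $k^*(P_\ell,r)$ be the least $k$ such that Builder can force a monochromatic path on $\ell$ vertices while keeping all components of size at most $k$. M\"utze and Sp\"ohel proved that $k^*(P_\ell,2)$ is $\Omega(\ell^{2.01})$ and $O(\ell^{2.59})$.

We show that for every $r\geq2$ there is a computable number $\kappa_r$ with $k^*(P_\ell,r)=\Theta(\ell^{\kappa_r})$, and that $1.018\,r<\kappa_r<1.137\,r$. For two colors we obtain $2.036<\kappa_2<2.273$, which improves both earlier bounds.
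\end{abstract}

\maketitle

\section{Introduction}

\subsection{The game}

Fix a forest $F$ and integers $r\geq2$ and $k\geq1$. Two players, \emph{Builder} and \emph{Painter}, construct a vertex-colored graph, starting from the graph with no vertices. In each round Builder adds a vertex and joins it to some of the earlier ones, and Painter gives it one of $r$ colors, which she can never change. Builder may create neither a cycle nor a component with more than $k$ vertices, and he wins once a monochromatic copy of $F$ appears. This is the \emph{$F$-avoidance game with $r$ colors and tree size restriction $k$}. We write $k^*(F,r)$ for the least $k$ that allows Builder to force a win in finitely many rounds. Our subject is the case $F=P_\ell$, the path on $\ell$ vertices.

\subsection{Background: coloring random graphs online}

The game originates in a problem of Marciniszyn and Sp\"ohel~\cite{MaS}, in which the vertices of the random graph $G_{n,p}$ are shown to Painter one at a time and she tries to color them all without a monochromatic $F$. M\"utze, Rast and Sp\"ohel~\cite{MRS} expressed the threshold of this problem, for every graph $F$, through a deterministic parameter $m^*(F,r)$ called the \emph{online vertex-Ramsey density}. For a forest $F$ with at least one edge one has $m^*(F,r)=1-1/k^*(F,r)$, and the threshold is
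\begin{equation}\label{eq:threshold}
 p_0(F,r,n)=n^{-1-1/(k^*(F,r)-1)} .
\end{equation}

\subsection{Earlier bounds for paths}

Painter's greedy strategy always takes the highest color that does not lose immediately. It shows that $k^*(F,r)\geq v(F)^r$ for every tree $F$ with $v(F)$ vertices, and for stars this is an equality (see~\cite{MaS,MS}). M\"utze and Sp\"ohel discovered that long paths behave differently.

\begin{theorem}[{\cite[Theorem 4]{MS}}]\label{thm:old}
We have $k^*(P_\ell,2)=\Omega(\ell^{2.01})$ and $k^*(P_\ell,2)=O(\ell^{2.59})$.
\end{theorem}

We are not aware of any later improvement. The values of $k^*(P_\ell,2)$ computed in~\cite{MS} for $\ell\leq45$ are irregular, and Theorem~\ref{thm:old} leaves open whether $\log k^*(P_\ell,2)/\log\ell$ converges.

\subsection{Our results}

We prove that, for any number of colors, $k^*(P_\ell,r)$ stays within constant factors of a fixed power of $\ell$. We also improve both exponents in Theorem~\ref{thm:old}.

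\begin{theorem}[Main result]\label{thm:main}
For every $r\geq2$ there is a computable real number $\kappa_r$ such that
\[
 k^*(P_\ell,r)=\Theta(\ell^{\kappa_r})\qquad(\ell\to\infty).
\]
The ratio $\kappa_r/r$ is non-decreasing in $r$ and satisfies $1.018<\kappa_r/r\leq 25/22$. In particular,
\[
 2.036<\kappa_2\leq\tfrac{25}{11}=2.2727\ldots
\]
\end{theorem}

By \eqref{eq:threshold}, the threshold for avoiding $P_\ell$ in the random graph is therefore $n^{-1-\Theta(\ell^{-\kappa_r})}$. The constants in Theorem~\ref{thm:main} are explicit (see Theorem~\ref{thm:explicit}), so the single value $k^*(P_\ell,r)$ determines $\kappa_r$ up to an error of $O_r(1/\log\ell)$. We have not found a closed form for $\kappa_r$, even for $r=2$.

As in~\cite{MS}, the proofs use the asymmetric game in which Painter has to avoid $P_{\ell_s}$ in color $s$, for each $s\in[r]:=\{1,\dots,r\}$. For $\bl=(\ell_1,\dots,\ell_r)$ let $k^*(\bl)$ be the least tree size restriction under which Builder wins this game, and put $|\bl|:=\ell_1\cdots\ell_r$. The greedy strategy gives $k^*(\bl)\geq|\bl|$. Our upper bound holds for all path lengths, with no dependence on the number of colors.

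\begin{theorem}\label{thm:upper}
For all $r\geq2$ and $\ell_1,\dots,\ell_r\geq1$ we have $k^*(\bl)\leq|\bl|^{25/22}$.
\end{theorem}

\subsection{About the proofs}

We start from the description of $k^*(\bl)$ in~\cite{MS} by a recursion along lattice walks. Passing to inverse functions, we encode a Painter strategy by $r$ functions that satisfy a single condition. Such functions can be rescaled and composed, and it follows that $\max_{|\bl|\leq N}k^*(\bl)$ is both submultiplicative and supermultiplicative in $N$ up to constants. Composing the $r$ cyclic shifts of an optimal asymmetric strategy then leads back to the symmetric game. The idea of nesting strategies at different scales comes from the `bootstrapping' construction in~\cite{MS}.

For the upper bound we replace the minima in the recursion by a random rule for cutting a path into pieces. This gives one linear estimate for each color, and the product of these estimates telescopes. The logarithmic distribution of the piece sizes, and the resulting constant $1/\ln2$, are modelled on the stick-breaking sequence of de Bruijn and Erd\H{o}s~\cite{dBE}. To realize this distribution with just three initial pieces we use a theorem of Wang and Wang~\cite{WW}.

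The lower bound comes from a self-similar strategy in which the two colors exchange roles at every scale. It is encoded by one piecewise linear convex function, and its verification reduces to five numerical inequalities.

\subsection{Organization of this paper}

Section~\ref{sec:basic} recalls the recursion and gives the functional description of Painter's strategies. Section~\ref{sec:exponent} establishes the existence of $\kappa_r$. Section~\ref{sec:bounds} contains the numerical bounds and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:upper}.

\section{Basic observations}\label{sec:basic}

It is clear from the game that $k^*(\bl)$ is non-decreasing in each $\ell_s$ and invariant under permuting the coordinates. Appending a coordinate equal to $1$ does not change it, because Painter loses as soon as she uses the new color.

\subsection{The recursion of M\"utze and Sp\"ohel}

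Let $\alpha=(\alpha_1,\alpha_2,\dots)$ be a finite or infinite sequence over $[r]$, and put
\[
 \nu_{i,s}:=1+|\{1\leq h\leq i:\alpha_h=s\}| .
\]
Set $x_{s,0}:=0$ for all $s$. For $i=0,1,\dots$ define
\begin{equation}\label{eq:rec}
 k_i:=1+\sum_{s\in[r]}A_s(\nu_{i,s}),\qquad\text{where}\quad
 A_s(m):=\min_{\substack{j_1,j_2\geq0\\ j_1+j_2=m-1}}(x_{s,j_1}+x_{s,j_2}),
\end{equation}
and then, if $\alpha_{i+1}=s$, define $x_{s,\nu_{i,s}}:=k_i$. Note that $k_0=1$. Let $W(\bl)$ be the set of sequences in which each $s\in[r]$ occurs exactly $\ell_s-1$ times. They all have length $d:=\sum_s(\ell_s-1)$. The following is the only result from~\cite{MS} that our proofs use.

\begin{proposition}[{\cite[Lemma 11 and Proposition 12]{MS}}]\label{prop:rec}
For every $\alpha$, the sequence $(k_i)$ and each of the sequences $(x_{s,j})_j$ are strictly increasing. Moreover,
\[
 k^*(\bl)=\max_{\alpha\in W(\bl)}k_d .
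\]
\end{proposition}

\subsection{Admissible functions}

Call a tuple $f=(f_1,\dots,f_r)$ of non-decreasing functions $\mathbb Z_{\geq0}\to[1,\infty)$ \emph{admissible} if for all non-negative integers $u_1,v_1,\dots,u_r,v_r,k$ with
\begin{equation}\label{eq:size}
 k\geq1+\sum_{s\in[r]}(u_s+v_s)
\end{equation}
there is an $s\in[r]$ such that
\begin{equation}\label{eq:adm}
 f_s(u_s)+f_s(v_s)\leq f_s(k).
\end{equation}
Rounding all values down preserves admissibility. The next lemma recasts the strategy invariant of~\cite[Lemma 14]{MS} in these terms.

\begin{lemma}[Certificates for Painter]\label{lem:cert}
Let $u\geq0$ be an integer. Then $k^*(\bl)>u$ if and only if some admissible tuple satisfies $f_s(u)\leq\ell_s$ for all $s\in[r]$.
\end{lemma}

\begin{proof}
Given such a tuple, Painter maintains the following invariant: if a path on $j$ vertices in color $s$ lies in a component with $w$ vertices, then $j+1\leq f_s(w)$. Under tree size restriction $u$ this excludes $P_{\ell_s}$ in color $s$.

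Suppose Builder adds a vertex $z$, and let $k$ be the size of its component. For each $s$ choose a longest path $Q_s$ through $z$ whose other vertices have color $s$. Deleting $z$ from $Q_s$ leaves two paths, possibly empty. Let $u_s$ and $v_s$ be the sizes of the components that contained them before this round, with size $0$ for an empty path. As the board has no cycles, distinct neighbors of $z$ lay in distinct components, so \eqref{eq:size} holds. Painter chooses a color $s$ satisfying \eqref{eq:adm}. The invariant and $f_s(0)\geq1$ give
\[
 v(Q_s)+1\leq f_s(u_s)+f_s(v_s)\leq f_s(k).
\]
So the invariant holds for paths through $z$, and for all other paths it persists by monotonicity.

Conversely, suppose $k^*(\bl)>u$. By Proposition~\ref{prop:rec} there is an $\alpha\in W(\bl)$ with $k_d>u$. Extend it arbitrarily to an infinite sequence, and let $f_s(w)$ be the number of terms $x_{s,j}$, $j\geq0$, that are at most $w$. Then $f_s(w)=\nu_{i,s}$, where $i$ is the least index with $k_i>w$. In particular $f_s(u)\leq\nu_{d,s}=\ell_s$.

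To check admissibility, assume \eqref{eq:size} and let $i$ be the least index with $k_i>k$. If \eqref{eq:adm} fails for $s$, then $f_s(u_s)+f_s(v_s)\geq\nu_{i,s}+1$. Hence there are $0\leq j_1<f_s(u_s)$ and $0\leq j_2<f_s(v_s)$ with $j_1+j_2=\nu_{i,s}-1$, and so $A_s(\nu_{i,s})\leq u_s+v_s$. If this happened for every $s$, then \eqref{eq:rec} would give $k_i\leq k$, a contradiction.
\end{proof}

\section{Existence of the exponent}\label{sec:exponent}

Fix $r\geq2$, and for integers $N\geq1$ put
\[
 K(N)=K_r(N):=\max_{|\bl|\leq N}k^*(\bl).
\]
The goal of this section is the following statement.

\begin{theorem}[Explicit version of the first part of Theorem~\ref{thm:main}]\label{thm:explicit}
There is a real number $\kappa_r\geq0$ such that for all $\ell\geq1$,
\begin{equation}\label{eq:explicit}
 (4r+2)^{-r}\,(2^{-r}\ell)^{\kappa_r}\leq k^*(P_\ell,r)\leq2\,(2\ell)^{\kappa_r}.
\end{equation}
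Moreover, $K_r(N)=\Theta(N^{\kappa_r/r})$.
\end{theorem}

\subsection{Rescaling and composing strategies}

\begin{lemma}[Rescaling]\label{lem:sub}
For all $N,N'\geq1$ we have $K(NN')\leq(2r+1)K(N)K(N')$.
\end{lemma}

\begin{proof}
For every $M\geq1$, every admissible tuple $f$ satisfies
\begin{equation}\label{eq:volume}
 \prod_{s\in[r]}f_s(K(M))>M.
\end{equation}
Indeed, otherwise the numbers $\ell_s:=\lfloor f_s(K(M))\rfloor$ would satisfy $|\bl|\leq M$, while Lemma~\ref{lem:cert} applied to the rounded tuple gives $k^*(\bl)>K(M)$.

Put $a:=K(N)$, $a':=K(N')$ and $b:=(2r-1)a+1$. If $f$ is admissible, then so is the tuple
\[
 g_s(u):=f_s(a+bu)/f_s(a),
\]
because \eqref{eq:size} implies
\[
 1+\sum_{s\in[r]}\big((a+bu_s)+(a+bv_s)\big)\leq1+2ra+b(k-1)=a+bk.
\]
Applying \eqref{eq:volume} to $f$ and to $g$, we get
\[
 \prod_{s}f_s(a+ba')=\prod_s f_s(a)\cdot\prod_s g_s(a')>NN'.
\]
This holds for every admissible $f$, so Lemma~\ref{lem:cert} yields $K(NN')\leq a+ba'\leq(2r+1)aa'$.
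\end{proof}

\begin{lemma}[Composition]\label{lem:super}
For all $\bl$ and $\bl'$ we have
\[
 k^*(2\ell_1\ell'_1,\dots,2\ell_r\ell'_r)\geq\tfrac12\,k^*(\bl)\,k^*(\bl').
\]
In particular, $K(2^rNN')\geq\frac12K(N)K(N')$.
\end{lemma}

\begin{proof}
Put $a:=k^*(\bl)$ and $a':=k^*(\bl')$. By Lemma~\ref{lem:cert} there are admissible tuples $f$ and $g$ with $f_s(a-1)\leq\ell_s$ and $g_s(a'-1)\leq\ell'_s$ for all $s$. Define
\[
 w(u):=\max\{0,\,2\lfloor u/a\rfloor-1\},\qquad
 h_s(u):=\begin{cases}f_s(u)&\text{if }u<a,\\ 2\ell_s\,g_s(w(u))&\text{if }u\geq a.\end{cases}
\]
Each $h_s$ is non-decreasing, and $1\leq h_s(u)\leq2\ell_sg_s(w(u))$ for all $u$.

We claim that $h$ is admissible. Assume \eqref{eq:size}. If $k<a$, the admissibility of $f$ provides the required color, so let $k\geq a$. If $u_s,v_s<a$ for some $s$, then
\[
 h_s(u_s)+h_s(v_s)\leq2\ell_s\leq h_s(k).
\]
Otherwise at least $r\geq2$ of the $2r$ numbers $u_s,v_s$ are at least $a$, and therefore
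\[
 \sum_{s\in[r]}\big(w(u_s)+w(v_s)\big)\leq2\lfloor k/a\rfloor-2=w(k)-1.
\]
The admissibility of $g$ now gives an $s$ with
\[
 h_s(u_s)+h_s(v_s)\leq2\ell_s\big(g_s(w(u_s))+g_s(w(v_s))\big)\leq2\ell_s\,g_s(w(k))=h_s(k).
\]
This proves the claim.

For $u:=\lfloor aa'/2\rfloor$ we have $w(u)\leq a'-1$, so $h_s(u)\leq2\ell_s\ell'_s$ for all $s$. The lemma follows from Lemma~\ref{lem:cert}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

\begin{proof}
We first determine the order of $K(N)$, by the argument behind Fekete's subadditivity lemma. Define
\[
 \theta:=\inf_{M\geq2}\frac{\log\big((2r+1)K(M)\big)}{\log M},\qquad\kappa_r:=r\theta.
\]
For $N,j\geq1$ and $M\geq2$, repeated use of Lemmas~\ref{lem:super} and~\ref{lem:sub}, together with $K(1)=1$ and the monotonicity of $K$, gives
\[
 \big(K(N)/2\big)^j\leq K\big((2^rN)^j\big)\leq\big((2r+1)K(M)\big)^{\lceil j\log_M(2^rN)\rceil}.
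\]
Take $j$-th roots, let $j\to\infty$, and then take the infimum over $M$. This proves the upper bound in
\begin{equation}\label{eq:K}
 \frac{N^\theta}{2r+1}\leq K(N)\leq2\,(2^rN)^\theta,
\end{equation}
and the lower bound holds by the definition of $\theta$. Since $k^*(P_\ell,r)\leq K(\ell^r)$, the upper bound in \eqref{eq:explicit} follows.

The lower bound in \eqref{eq:explicit} is trivial for $\ell\leq2^r$. For larger $\ell$ put $N:=\lfloor\ell/2^{r-1}\rfloor\geq2^{-r}\ell$, and choose $\bl'$ with $|\bl'|\leq N$ and $k^*(\bl')=K(N)$. All $r$ cyclic shifts of $\bl'$ have the same value of $k^*$. Combining them by $r-1$ applications of Lemma~\ref{lem:super} produces the vector all of whose coordinates equal $2^{r-1}|\bl'|\leq\ell$. Hence, by \eqref{eq:K},
\[
 k^*(P_\ell,r)\geq2^{1-r}K(N)^r\geq(4r+2)^{-r}N^{r\theta}\geq(4r+2)^{-r}(2^{-r}\ell)^{\kappa_r}.\qedhere
\]
\end{proof}

\section{Bounding the exponent}\label{sec:bounds}

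Throughout this section let $c:=25/22$.

\subsection{A random splitting rule}

A \emph{splitting tree} is an infinite rooted tree with positive node weights in which the root has weight $1$, every node has two children, and the weight of a node is the sum of the weights of its children. For a splitting tree $T$ and real $z\geq1$, let $n_T(z)$ be the number of nodes of weight at least $1/z$.

We need the following case of a theorem on complete mixability (see also~\cite[Section 2.2]{W}).

\begin{theorem}[Wang and Wang~\cite{WW}]\label{thm:WW}
Suppose a probability distribution has a monotone density on its support $[a,b]$, and its mean $\mu$ satisfies $a+\frac{b-a}3\leq\mu\leq b-\frac{b-a}3$. Then there are three random variables, each with this distribution, whose sum is almost surely $3\mu$.
\end{theorem}

\begin{lemma}[Random splitting tree]\label{lem:tree}
There is a random splitting tree $T$ with $\EE\,n_T(z)\leq z^c$ for all $z\geq1$.
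\end{lemma}

\begin{proof}
Put $a:=1/(6\ln2)=0.2404\ldots$. The function $2a/p^2$ is a decreasing probability density on $[a,2a]$. Its mean is $2a\ln2=1/3$, which lies between $4a/3$ and $5a/3$. By Theorem~\ref{thm:WW} there are random variables $p_1,p_2,p_3$ with this density and with sum $1$. Note that
\begin{equation}\label{eq:tail}
 \PP(p_i\geq t)=\PP(p_i>t)=2a/t-1\qquad(a\leq t\leq2a).
\end{equation}
Let $p_{\max}$ be the largest of the three. Split the root of $T$ into weights $p_{\max}$ and $1-p_{\max}$, and split the latter node into the other two weights $p_i$. From these three nodes on, split every node into equal halves.

\emph{Case 1: $z\geq1/(2a)$.} Both the root and the node of weight $1-p_{\max}>2a$ are counted by $n_T(z)$. Choose the integer $h\geq0$ with $t:=2^h/z\in(a,2a]$. The subtree rooted at the node of weight $p_i$ contributes $2^{h+1}-1$ if $p_i\geq t$, and $2^h-1$ otherwise. By \eqref{eq:tail} its expected contribution is $2^h\cdot2a/t-1=2az-1$. Therefore
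\[
 \EE\,n_T(z)=2+3(2az-1)=\frac z{\ln2}-1.
\]
As $1/c=0.88$, the weighted inequality of arithmetic and geometric means gives
\[
 1+z^c\geq\Big(\frac1{0.12}\Big)^{0.12}\Big(\frac{z^c}{0.88}\Big)^{0.88}=e^Hz,
\]
where $H=-0.12\ln0.12-0.88\ln0.88=0.3669\ldots$. Since $H>\ln(1/\ln2)=0.3665\ldots$, we conclude that $\EE\,n_T(z)\leq z^c$.

\emph{Case 2: $1\leq z<1/(2a)$.} Put $t:=1-1/z$. Now $n_T(z)=1$ if $p_{\max}>t$, and $n_T(z)=2$ otherwise. The claim is thus immediate for $z\geq2$, and also for $z<3/2$ because $p_{\max}\geq1/3$.

For $3/2\leq z<2$ we have $t\geq1/3$, so at most two of the $p_i$ exceed $t$. Hence
\[
 \PP(p_{\max}>t)\geq\tfrac32\,\PP(p_1>t)\geq\tfrac32\,(2a/t-1),
\]
and so
\[
 \EE\,n_T(z)\leq\frac72-3a-\frac{3a}{z-1}.
\]
Here $3a>0.72$ and $\frac{3a}{z-1}+c(z-1)\geq2\sqrt{3ac}>1.8$. It follows that $\EE\,n_T(z)\leq1+c(z-1)\leq z^c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

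Fix $\alpha\in W(\bl)$ and consider the recursion \eqref{eq:rec}. For $0\leq i\leq d$ and $s\in[r]$ define
\[
 V_{i,s}:=1+\sum_{\substack{1\leq h\leq i\\ \alpha_h\neq s}}\frac{k_h-k_{h-1}}{\nu_{h,s}^{\,c}} .
\]
This quantity records the growth caused by the colors other than $s$, discounted according to the path length that color $s$ had reached at the time.

\begin{lemma}[Linear estimate for one color]\label{lem:linear}
For all $0\leq i\leq d$ and $s\in[r]$ we have $k_i\leq\nu_{i,s}^{\,c}\,V_{i,s}$.
\end{lemma}

\begin{proof}
Put $m:=\nu_{i,s}$. Let $y_j:=x_{s,j}$ for $0\leq j<m$, and $y_m:=k_i$. Thus for $1\leq j\leq m$ we have $y_j=k_h$, where $h$ is the last index up to $i$ with $\nu_{h,s}=j$. In particular $0=y_0<y_1<\dots<y_m$. Put $t_0:=0$ and $t_j:=y_j-A_s(j)$ for $1\leq j\leq m$.

By \eqref{eq:rec}, the quantity $k_h-A_s(\nu_{h,s})$ equals $1$ for $h=0$. It is unchanged in a step with $\alpha_h=s$, and it grows by $k_h-k_{h-1}$ in every other step. Consequently, for $1\leq j\leq m$,
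\[
 t_j=1+\sum_{\substack{1\leq h\leq i\\ \alpha_h\neq s,\ \nu_{h,s}\leq j}}(k_h-k_{h-1}).
\]
So the $t_j$ are non-decreasing, and
\begin{equation}\label{eq:V}
 V_{i,s}=\sum_{j=1}^m(t_j-t_{j-1})\,j^{-c}.
\end{equation}

Next, for positive reals $z_1,z_2$ with $z:=z_1+z_2\leq m$ we have
\begin{equation}\label{eq:split}
 y_{\lfloor z\rfloor}\leq t_{\lfloor z\rfloor}+y_{\lfloor z_1\rfloor}+y_{\lfloor z_2\rfloor}.
\end{equation}
This is trivial for $z<1$. For $z\geq1$, the inequality $\lfloor z_1\rfloor+\lfloor z_2\rfloor\geq\lfloor z\rfloor-1$ lets us choose $0\leq j_1\leq\lfloor z_1\rfloor$ and $0\leq j_2\leq\lfloor z_2\rfloor$ with $j_1+j_2=\lfloor z\rfloor-1$. Then $A_s(\lfloor z\rfloor)\leq y_{j_1}+y_{j_2}\leq y_{\lfloor z_1\rfloor}+y_{\lfloor z_2\rfloor}$, which is \eqref{eq:split}.

Let $T$ be the random tree of Lemma~\ref{lem:tree}. Its nodes of weight at least $1/m$ form a finite subtree containing the root. At each such node apply \eqref{eq:split}, taking for $z,z_1,z_2$ the weights of the node and its children, multiplied by $m$. When we add these inequalities, every term $y_j$ other than that of the root either cancels or equals $y_0=0$. The number of nodes whose weight $w$ satisfies $\lfloor mw\rfloor\geq j$ is $n_T(m/j)$, so we obtain
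\[
 k_i=y_m\leq\sum_{j=1}^m(t_j-t_{j-1})\,n_T(m/j).
\]
Taking expectations and using Lemma~\ref{lem:tree} and \eqref{eq:V} gives $k_i\leq m^cV_{i,s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $1\leq i\leq d$. For $s=\alpha_i$ we have $V_{i,s}=V_{i-1,s}$. For each of the other $r-1$ colors we have $\nu_{i,s}=\nu_{i-1,s}$, and Lemma~\ref{lem:linear} yields
\[
 \frac{V_{i,s}}{V_{i-1,s}}=1+\frac{k_i-k_{i-1}}{\nu_{i-1,s}^{\,c}V_{i-1,s}}\leq1+\frac{k_i-k_{i-1}}{k_{i-1}}=\frac{k_i}{k_{i-1}} .
\]
Since $k_0=V_{0,s}=1$, multiplying over all $i$ and $s$ gives $\prod_sV_{d,s}\leq k_d^{\,r-1}$. Applying Lemma~\ref{lem:linear} once more, with $i=d$ and for every color, we get
\[
 k_d^{\,r}\leq\prod_{s\in[r]}\ell_s^{\,c}\,V_{d,s}\leq|\bl|^c\,k_d^{\,r-1}.
\]
Thus $k_d\leq|\bl|^c$ for every $\alpha\in W(\bl)$, and Proposition~\ref{prop:rec} finishes the proof.
\end{proof}

\subsection{Lower bound via a self-similar convex function}

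\begin{lemma}[Lower bound for two colors]\label{lem:lower}
Let $\rho:=10.425$. For every integer $j\geq0$ we have $k^*(P_{10^j},2)\geq(\rho^{2j}-1)/3$.
\end{lemma}

\begin{proof}
Define $X:(0,\infty)\to(0,\infty)$ by
\[
 X(1)=1,\quad X(2)=\rho,\quad X(4)=31.8,\quad X(8)=80.28,\quad X(10)=\rho^2=108.680625,
\]
by linear interpolation between these points, and by the rule $X(10m)=\rho^2X(m)$. The slopes of $X$ on $[1,2]$, $[2,4]$, $[4,8]$, $[8,10]$ and $[10,20]$ are
\[
 9.425<10.6875<12.12<14.20\ldots<102.43\ldots
\]
Hence $X$ is an increasing convex bijection, and its inverse $\varphi$ is increasing and concave. Put
\[
 \varphi_1(t):=\varphi(t),\qquad\varphi_2(t):=\varphi(t/\rho),\qquad
 S_1(t):=2X\big(\varphi(t)/2\big),\qquad S_2(t):=\rho\,S_1(t/\rho).
\]
For $s\in\{1,2\}$ we have $2\varphi_s(S_s(t)/2)=\varphi_s(t)$. So, by concavity, for all $u,v,t>0$,
\begin{equation}\label{eq:concave}
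 u+v\leq S_s(t)\quad\Longrightarrow\quad\varphi_s(u)+\varphi_s(v)\leq\varphi_s(t).
\end{equation}

We claim that
\begin{equation}\label{eq:cover}
 S_1(t)+S_2(t)\geq t\qquad\text{for all }t>0.
\end{equation}
From $S_1(\rho^2t)=\rho^2S_1(t)$ we get $S_1(\rho t)=\rho S_2(t)$, and by definition $S_2(\rho t)=\rho S_1(t)$. It therefore suffices to prove \eqref{eq:cover} for $\rho\leq t\leq\rho^2$.

The function $S_1$ is piecewise linear, and it can have a corner at $t=X(m)$ only if $X$ has a corner at $m$ or at $m/2$. On $[1,\rho^2]$ it thus interpolates linearly between the following exact values:
\[
\begin{array}{c|cccccc}
 m&1&1.6&2&4&8&10\\ \hline
 t=X(m)&1&6.655&\rho&31.8&80.28&\rho^2\\
 S_1(t)&87.84/\rho^2&160.56/\rho^2&2&20.85&63.6&87.84
\end{array}
\]
By the first three columns, $S_2$ interpolates linearly between the values $87.84/\rho$, $160.56/\rho$ and $20.85$, taken at $t=\rho$, $6.655\rho$ and $\rho^2$. So $S_1(t)+S_2(t)-t$ is linear between consecutive values of $t$ in the next table, whose last three rows are rounded down:
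\[
\begin{array}{c|ccccc}
 t&10.425&31.8&69.378375&80.28&108.680625\\ \hline
 S_1(t)&2&20.85&53.9868&63.6&87.84\\
 S_2(t)&8.4258&10.9550&15.4014&16.9127&20.85\\ \hline
 \text{sum}&10.4258&31.8050&69.3882&80.5127&108.69
\end{array}
\]
In each column the sum exceeds $t$. This proves \eqref{eq:cover}.

Now set $f_s(u):=\varphi_s(3u+1)/\varphi_s(1)$. If \eqref{eq:size} holds with $r=2$, then $t:=3k+1$ satisfies
\[
 \sum_{s=1}^2\big((3u_s+1)+(3v_s+1)\big)\leq t\leq S_1(t)+S_2(t).
\]
Hence $(3u_s+1)+(3v_s+1)\leq S_s(t)$ for some $s$, and \eqref{eq:concave} gives \eqref{eq:adm} for this $s$. So $(f_1,f_2)$ is admissible.

Finally, $\varphi_s(\rho^{2j})=10^j\varphi_s(1)$, so $f_s(u)\leq10^j$ for $u:=\lfloor(\rho^{2j}-1)/3\rfloor$. Lemma~\ref{lem:cert} yields $k^*(P_{10^j},2)\geq u+1$, as required.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
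Theorem~\ref{thm:explicit} gives $k^*(P_\ell,r)=\Theta(\ell^{\kappa_r})$. For $\ell>2^r$ we can rewrite \eqref{eq:explicit} as
\[
 \frac{\log\big(k^*(P_\ell,r)/2\big)}{\log(2\ell)}\leq\kappa_r\leq
 \frac{\log\big((4r+2)^r\,k^*(P_\ell,r)\big)}{\log(2^{-r}\ell)} .
\]
Both ends of this interval are computable by Proposition~\ref{prop:rec}, and its length is $O_r(1/\log\ell)$. Hence $\kappa_r$ is computable.

Appending a coordinate equal to $1$ shows that $K_{r+1}(N)\geq K_r(N)$. As $K_r(N)=\Theta(N^{\kappa_r/r})$, the ratio $\kappa_r/r$ is non-decreasing. Theorem~\ref{thm:upper} gives $\kappa_r/r\leq25/22$. Lemma~\ref{lem:lower} gives
\[
 \kappa_2\geq2\log_{10}10.425=2.0361\ldots,
\]
and so $\kappa_r/r\geq\kappa_2/2>1.018$ for all $r\geq2$.
\end{proof}

\end{document}
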